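\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The weak Dirac constant]{The Weak Dirac Constant of the Real Plane Exceeds One Third}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a set of $n$ points in the real projective plane, not all on
a line. Dirac's conjecture says that some point of $P$ lies on
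$n/2-O(1)$ of the lines spanned by $P$. The best bound known so far,
$n/3+1$, comes from Langer's inequality. It also holds over the complex
numbers, where it is sharp. We show that its leading constant is not
sharp over the reals.

We prove the following statements.
\begin{enumerate}
\item Some point of $P$ lies on at least $0.335\,n$ spanned lines.
\item If fewer than $2n/3$ points of $P$ are collinear, then $P$ has at
least $\frac{91}{272}n^2$ incidences with its spanned lines, and it
spans at least $\frac{109}{972}n^2$ lines. The previous constants were
$\frac13$ and $\frac19$.
\item A planar polynomial vector field of degree $r$, with coprime
components and finitely many real invariant lines, has at most
$\frac{200}{67}(r+1)$ of them. The classical bound has leading term $3r$.
\end{enumerate}
The proof combines a rank two syzygy bundle on $\mathbb P^2$ with the
Gauss--Bonnet formula on the sphere. Dirac's conjecture itself remains
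open.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a set of $n$ non-collinear points in the real projective
plane. A line is {\em spanned} by $P$ if it contains at least two points
of $P$. The {\em weak Dirac constant} is the supremum of the numbers $c$
such that every sufficiently large $P$ has a point lying on at least
$cn$ spanned lines. The conjecture that goes back to Dirac \cite{dirac}
predicts that this constant is $1/2$. We refer to \cite{dumitrescu} for
its history.

We shall work with the dual picture. It consists of an arrangement of $n$
real lines, not all through one point, and the problem is to find a line
that meets the others in many distinct points.

That the constant is positive was conjectured by Erd\H os, and proved by
Beck \cite{beck} and by Szemer\'edi and Trotter \cite{ST}. Payne and
Wood \cite{PW} obtained $1/37$, and Pham and Phi \cite{PP} obtained
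$1/26$. Han \cite{han} then deduced the bound $n/3+1$ from an inequality
of Langer \cite{langer}. This inequality says that $P$ has at least
$n^2/3+n$ incidences with its spanned lines, provided that at most $2n/3$
of its points are collinear. Under the same hypothesis de Zeeuw \cite{dZ}
combined it with Melchior's inequality \cite{melchior} to show that $P$
spans at least $n^2/9$ lines. To our knowledge these constants have not
been improved.

There is a reason why $1/3$ is hard to pass. Langer's inequality holds
over $\mathbb C$, and in the arrangement
\[
(x^k-y^k)(y^k-z^k)(z^k-x^k)=0
\]
of $n=3k$ complex lines, each line meets the others in exactly $n/3+1$
points. An improvement must therefore use the real field. Panov
\cite{panov} proved that only finitely many real arrangements have exactly
$n/3+1$ points on every line, but this does not change the leading
constant. On the other hand, for pseudolines Dirac's conjecture is false
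\cite{LPS}.

Our main result (Theorem \ref{main}) is that the weak Dirac constant is
at least $0.335$. Thus the real and the complex problems have different
answers. The numerical gain is small, and we do not reach the conjectured
value $1/2$.

The proof compares two non-negative numbers attached to an arrangement.
One is the excess $D$ in Langer's inequality. The other is the excess $X$
in Melchior's inequality, which measures how far the faces are from being
triangles. In the second section we write $D$ as a sum of squares, one
for each vertex, in a suitable spherical metric. This rests on the method
of de Borbon and Panov \cite{dBP2}; see also \cite{dBP1}. We also show
that if $D$ and $X$ are both small, then about one ninth or more of all
pairs of lines meet at vertices of multiplicity at least seven.

In the third section we use the syzygy bundle of the Jacobian ideal to
bound $X$ from above. The bound needed for Theorem \ref{main} is a form of
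an inequality of Abe \cite{abe}.

The fourth section contains the main new ingredient (Theorem \ref{high}).
Roughly speaking, a vertex of multiplicity $m\geq7$ is surrounded by a
number of defects that is quadratic in $m$. A defect is either a
non-triangular face or a vertex that contributes to $D$. We find these
defects by applying the Gauss--Bonnet formula to the levels of the
arrangement as seen from the vertex. Levels are a standard tool in
discrete geometry (cf.\ \cite{AG}), but here we add up the angles at their
corners instead of counting the corners. The last section puts the three
estimates together.

\section{Incidences, faces and angles of a real arrangement}

\begin{notation}
Let $\cA$ be an arrangement of $n$ distinct lines in the real projective
plane, not all concurrent. A {\em vertex} is a point $p$ lying on
$m_p\geq2$ lines of $\cA$, and $m_p$ is its {\em multiplicity}. Let $v(L)$
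be the number of vertices on $L\in\cA$. We put
\[
h=\max_{L\in\cA}v(L),\qquad I=\sum_p m_p=\sum_{L\in\cA} v(L).
\]
Let $V$ be the number of vertices and $F$ the number of faces. Each face
$f$ is a convex polygon with $k_f\geq3$ sides. Set
\[
X=\sum_f(k_f-3),\qquad D=I-\frac{n^2}{3}-n.
\]
We call $\cA$ {\em admissible} if $m_p<2n/3$ for every vertex $p$. This
forces $n\geq4$.
\end{notation}

A line that misses $p$ contains at least $m_p$ vertices, so $m_p\leq h$
for every $p$. There are $I$ edges, $\sum k_f=2I$, and Euler's formula
reads $V-I+F=1$. Hence
\begin{equation}\label{euler}
X=3V-I-3,\qquad F=\frac{2I-X}{3}.
\end{equation}
Counting ordered pairs of lines gives
\begin{equation}\label{pairs}
\sum_p m_p(m_p-1)=n(n-1).
\end{equation}

We first estimate the contribution of the vertices of low multiplicity to
(\ref{pairs}). Edges joining two double points are used in a similar way
in \cite{shnurnikov}.

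\begin{lemma}\label{low}
If $\cA$ is admissible, then
\[
n(n-1)\leq\frac83I+\frac23X+\sum_{m_p\geq7}(m_p-3)(m_p-6).
\]
\end{lemma}

\begin{proof}
Call an edge {\em special} if both of its endpoints have multiplicity two.
A special edge cannot have triangles on both sides. Otherwise the two
triangles would fill one of the regions bounded by the two other lines
through its endpoints. All the lines but one would then pass through the
common point of these two, and $\cA$ would not be admissible.

The number of double points among the corners of a triangle is at most one
more than the number of its special sides. Each of these sides also
belongs to a non-triangular face. If $t_2$ is the number of double points,
counting their corners therefore gives
\[
4t_2\leq\sum_{k_f=3}1+2\sum_{k_f\geq4}k_f
=F+\sum_{k_f\geq4}(2k_f-1)\leq F+7X=\frac23I+\frac{20}{3}X.
\]
Now $m(m-1)=(m-3)(m-6)+8m-18$. The product $(m-3)(m-6)$ equals $4$ for
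$m=2$, and is not positive for $3\leq m\leq6$. By (\ref{euler}) we have
$8I-18V\leq2I-6X$. The lemma follows from (\ref{pairs}).
\end{proof}

Represent the lines by unit normal vectors $u_1,\dots,u_n\in\RR^3$. We say
that $\cA$ is in {\em isotropic position} if
$\sum_i\langle u_i,x\rangle^2=\frac n3|x|^2$ for all $x\in\RR^3$. The next
lemma is well known (cf.\ \cite{barthe}, \cite{forster}). We include the
short argument.

\begin{lemma}\label{isotropic}
An admissible arrangement can be put in isotropic position by a projective
transformation.
\end{lemma}

\begin{proof}
Consider $\Phi(g)=\sum_i\log|gu_i|$ on $SL_3(\RR)$, and let
$N=\lfloor n/3\rfloor+1$. By admissibility and compactness there is an
$\eta>0$ such that, for every orthonormal basis $e_1,e_2,e_3$, at least $N$
of the $u_i$ satisfy $|\langle u_i,e_1\rangle|\geq\eta$. Since the $u_i$
are pairwise independent, we may also assume that all but at most one of
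them have a projection of length at least $\eta$ on the span of $e_1,e_2$.
Let the singular values of $g$ have logarithms $t_1\geq t_2\geq t_3$, so
that $t_1+t_2+t_3=0$. Then
\begin{align*}
\Phi(g)&\geq Nt_1+(n-1-N)t_2+t_3+n\log\eta\\
&=\Big(N-\frac n3\Big)(t_1-t_2)+\Big(\frac n3-1\Big)(t_2-t_3)+n\log\eta.
\end{align*}
Thus $\Phi$ attains a minimum, say at $g$. Put $u_i'=gu_i/|gu_i|$.
Differentiation gives $\sum_i\langle Au_i',u_i'\rangle=0$ for every
traceless matrix $A$. So the quadratic form $\sum_i\langle u_i',x\rangle^2$
is a multiple of $|x|^2$, and its trace is $n$.
\end{proof}

We measure angles in the round metric. At a vertex $p$, let
$\varphi_1,\dots,\varphi_{m_p}\in\RR/\pi\mathbb Z$ be the directions of the
lines through $p$, and define
\[
\omega_p=\Big|\sum_{a=1}^{m_p} e^{2\sqrt{-1}\,\varphi_a}\Big|.
\]
This does not depend on the direction from which angles are measured.

\begin{proposition}\label{squares}
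If $\cA$ is in isotropic position, then $D=\sum_p\omega_p^2$. In
particular, $D\geq0$ for every admissible arrangement.
\end{proposition}

\begin{proof}
Let $\theta_{ij}$ be the angle between the $i$-th and the $j$-th line. The
sum of $\cos2\theta_{ij}$ over the ordered pairs of distinct lines through
$p$ is $\omega_p^2-m_p$. Hence
\[
\frac{n^2}{3}=\sum_{i,j}\langle u_i,u_j\rangle^2
=n+\sum_{i\neq j}\frac{1+\cos2\theta_{ij}}{2}
=n+\frac{n(n-1)}{2}+\frac12\Big(\sum_p\omega_p^2-I\Big).
\]
This is the stated identity. The last assertion follows from Lemma
\ref{isotropic}.
\end{proof}

\section{The syzygy bundle and the non-triangular faces}

In this section we pass from three ternary forms to the rank two bundle of
their syzygies, and then use semistability and restriction to a line. This
technique is used for complete intersections in \cite{HMNW}, and for line
arrangements in, for instance, \cite{FV}.

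Let $\ell_L\in\mathbb C[x_0,x_1,x_2]$ be an equation of $L\in\cA$, and let
$Q=\prod\ell_L$. The partial derivatives of $Q$ give an exact sequence on
$\mathbb P^2_{\mathbb C}$
\[
0\rightarrow\cE\rightarrow\cO^3\rightarrow\mathcal I_\Sigma(n-1)\rightarrow0.
\]
Here $\cE$ is locally free of rank two, and the Jacobian scheme $\Sigma$
has length $(m_p-1)^2$ at each vertex $p$. So $c_1(\cE)=1-n$, and by
(\ref{pairs})
\[
c_2:=c_2(\cE)=(n-1)^2-\sum_p(m_p-1)^2=I-V-n+1.
\]
Together with (\ref{euler}) this gives
\begin{equation}\label{Xc2}
X=2I-3c_2-3n.
\end{equation}

A derivation $\theta=\sum a_i\partial_i$, where the $a_i$ are forms of
degree $r$, is said to have {\em degree} $r$. It is {\em tangent} to $\cA$
if $\ell_L$ divides $\theta(\ell_L)$ for all $L\in\cA$. It is {\em trivial}
if it is a polynomial multiple of the Euler derivation $\theta_E$.

\begin{lemma}\label{dichotomy}
Either $c_2\geq(n-1)^2/4$, or there is a non-trivial derivation tangent to
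$\cA$, of degree $r<(n-1)/2$, such that $c_2\geq r(n-1-r)$.
\end{lemma}

\begin{proof}
If $\cE$ is slope semistable, Bogomolov's inequality $c_1^2\leq4c_2$
(\cite{HL}, Theorem 3.4.1) gives the first alternative. Otherwise the least
$r$ with $H^0(\cE(r))\neq0$ satisfies $r<(n-1)/2$. A non-zero section of
$\cE(r)$ has finitely many zeros, so
$0\leq c_2(\cE(r))=c_2-r(n-1-r)$. This section is a derivation $\theta$
with $\theta(Q)=0$. It is therefore tangent to $\cA$, and it is non-trivial
because $\theta_E(Q)=nQ$.
\end{proof}

\begin{lemma}\label{restrict}
Let $\theta$ be a non-trivial derivation of degree $r$ tangent to $\cA$,
and let $L\in\cA$ satisfy $v(L)\geq r+2$. Then:
\begin{itemize}
\item[(a)] there is a non-trivial derivation of degree $r-1$ tangent to
$\cA\setminus\{L\}$;
\item[(b)] $v(L)\geq n-r$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume that $\ell_L=x_0$. Subtract a multiple of $\theta_E$ from $\theta$
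to arrange that $\theta(x_0)=0$, and divide by the highest possible power
of $x_0$. We obtain a derivation $\theta'=a\partial_1+b\partial_2$ of degree
at most $r$ which is tangent to $\cA$ and is non-zero modulo $x_0$.

Let $p$ be a vertex on $L$. The other lines through $p$ have equations
$\ell-c_ix_0$, for one linear form $\ell=\ell(x_1,x_2)$ and $m_p-1$ distinct
constants $c_i$. Each of these divides $\theta'(\ell)$. In particular
$x_1b-x_2a$ vanishes at $p$. This form has degree at most $r+1<v(L)$, so it
vanishes on $L$. Thus $\theta'\equiv g\,\theta_E$ modulo $x_0$, where
$g=g(x_1,x_2)$ is non-zero of degree at most $r-1$.

The derivation $(\theta'-g\theta_E)/x_0$ is non-trivial and tangent to
$\cA\setminus\{L\}$. Multiplying it by a power of $x_0$ gives (a). For (b),
note that $\theta'(\ell)\equiv g\ell$ modulo $x_0$, so $\ell^{m_p-2}$
divides $g$. Hence $r-1\geq\sum_{p\in L}(m_p-2)=n-1-v(L)$.
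\end{proof}

The lower bound for $c_2$ in the proof of part (a) below is due to Abe
\cite{abe}.

\begin{proposition}\label{faces} \mbox{ }
\begin{itemize}
\item[(a)] If $h\leq(n+1)/2$, then $X\leq h(3h-3-n)$.
\item[(b)] If $\cA$ is admissible, then $X\leq2D$.
\end{itemize}
\end{proposition}

\begin{proof}
The function $t(n-1-t)$ increases up to $t=(n-1)/2$, where it attains its
maximum $(n-1)^2/4$.

For (a), suppose that we are in the second case of Lemma \ref{dichotomy}.
Then $h\leq(n+1)/2<n-r$, so Lemma \ref{restrict}(b) gives $h-1\leq r$. In
both cases, therefore, $c_2\geq(h-1)(n-h)$. Substituting this and
$I\leq nh$ into (\ref{Xc2}) gives (a).

For (b) we claim that no non-trivial derivation of degree $r<n/3$ is tangent
to $\cA$. Suppose that one exists. Choose a smallest subarrangement $\cB$
such that, with $n'=|\cB|$, some non-trivial derivation of degree
$r'=r-(n-n')$ is tangent to $\cB$. Since $r'\geq0$, we have $n'>2n/3$. Thus
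$n'\geq3$, and the lines of $\cB$ are not all concurrent. Also $r'<n'/3$.

By Lemma \ref{restrict}(a) and minimality, each line of $\cB$ contains at
most $r'+1<n'/3+1$ vertices of $\cB$. So all multiplicities in $\cB$ are
less than $n'/3+1\leq2n'/3$, and $\cB$ is admissible. But $\cB$ has fewer
than $n'(n'/3+1)$ incidences, contrary to Proposition \ref{squares}.

The claim and Lemma \ref{dichotomy} give
$c_2\geq\frac n3\big(\frac{2n}{3}-1\big)$. Now (b) follows from
(\ref{Xc2}).
\end{proof}

\section{Vertices of high multiplicity}

Throughout this section $\cA$ is admissible and in isotropic position. We
lift it to an arrangement of $n$ great circles on the unit sphere, and we
call these simply {\em circles}. Each vertex, edge and face has two lifts.

\begin{notation}
Let $L$ be a circle through a vertex $z$. Let $\alpha,\alpha'$ be the angles
from $L$ to its two neighbors in the cyclic order of the directions at $z$,
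regarded as points of $\RR/\pi\mathbb Z$. Put
\[
\sigma(z,L)=\pi-\alpha-\alpha',\qquad \sigma(z)=\min_{L\ni z}\sigma(z,L).
\]
Thus the directions of the other $m_z-1$ circles through $z$ span an arc of
length $\sigma(z,L)$ that avoids the direction of $L$. If a face $f$ has a
corner of angle $\alpha$ at $z$, put $\beta(z,f)=\max\{\alpha,\sigma(z)\}$.
Finally, let
\[
s=\frac{3\pi}{10},\qquad \eps(t)=\max\Big\{0,\,1-\frac ts\Big\}.
\]
\end{notation}

Fix a vertex $p$ of multiplicity $m$. We use polar coordinates
$(\rho,\vartheta)$ centered at $p$, where $\rho$ is the distance from $p$.
Each of the $n-m$ circles that miss $p$ is the graph of a smooth function of
$\vartheta$ with values in $(0,\pi)$. List the values of these functions in
order,
\[
\rho_1(\vartheta)\leq\rho_2(\vartheta)\leq\dots\leq\rho_{n-m}(\vartheta),
\]
and let $C_i$ be the graph of $\rho_i$. It is a simple closed geodesic
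polygon.

Suppose that exactly $k\geq2$ of these circles pass through a point $z$.
Orient them by increasing $\vartheta$. Let $\psi_1<\dots<\psi_k$ in
$(-\pi/2,\pi/2)$ be their angles with the curve $\rho=\mathrm{const}$ at
$z$, counted positively when $\rho$ increases. Put
$\sigma_p(z)=\psi_k-\psi_1$.

If $z$ lies on a circle $L$ through $p$, then $\sigma_p(z)=\sigma(z,L)$.
Otherwise $\sigma_p(z)\geq\psi_{k-1}-\psi_1$, and the right side is
$\sigma(z,L)$ for the circle $L$ of angle $\psi_k$. In either case
\begin{equation}\label{sigmap}
\sigma_p(z)\geq\sigma(z).
\end{equation}

\begin{lemma}\label{levels}
For $1\leq j<n-m$ we have
\[
\sum_{z\in C_j\cap C_{j+1}}\sigma_p(z)\leq2\pi j.
\]
\end{lemma}

\begin{proof}
Apply the Gauss--Bonnet formula to the disc bounded by $C_i$ that contains
$p$. It shows that the signed exterior angles of $C_i$ add up to at most
$2\pi$. We sum this inequality over $i=1,\dots,j$, and collect the terms
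belonging to one point $z$.

Let $k$ and $\psi_1,\dots,\psi_k$ be as above, and suppose that exactly $l$
circles separate $z$ from $p$. The polygons through $z$ are
$C_{l+1},\dots,C_{l+k}$. The polygon $C_{l+i}$ arrives at $z$ with angle
$\psi_{k+1-i}$ and leaves with angle $\psi_i$. So its exterior angle is
$\psi_{k+1-i}-\psi_i$.

It follows that $z$ contributes zero if $j\leq l$ or $j\geq l+k$. The
remaining case is exactly the case $z\in C_j\cap C_{j+1}$. There, after
cancellation, $z$ contributes
\[
\sum_{i=1}^{\min\{j-l,\;l+k-j\}}(\psi_{k+1-i}-\psi_i)\ \geq\ \psi_k-\psi_1.
\qedhere
\]
\end{proof}

We want to express this lemma through quantities that do not depend on $p$.

\begin{construction}\label{cost}
Let $L$ be an oriented circle. List its crossings with the other circles in
cyclic order, so that a vertex $z$ is entered $m_z-1$ times in a row. A
{\em gap} is a pair of consecutive entries. A gap either corresponds to an
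edge, or is one of the $m_z-2$ {\em inner gaps} of a vertex $z$. We give
each gap $g$ a {\em cost} $c(g)$ as follows.
\begin{itemize}
\item If $g$ is an inner gap of $z$, then $c(g)=1-\sigma(z,L)/s$.
\item If $g$ is an edge, then $c(g)$ is the sum of two terms, one for each
adjacent face $f$. The term is $\frac12$ if $f$ is not a triangle. It is
$\frac12\eps(\beta(z,f))$ if $f$ is a triangle and $z$ is its vertex
opposite to $g$.
\end{itemize}
In all cases $c(g)\leq1$. Inner gaps may have negative cost.

If $p$ is a vertex on $L$, the $n-m_p$ entries that follow the last entry
$p$ are the crossings on the half circle from $p$ to $-p$. For
$1\leq j<n-m_p$, let $g_j(p,L)$ be the gap between the $j$-th and the
$(j+1)$-st of them.
\end{construction}

\begin{lemma}\label{onelevel}
For $1\leq j<n-m_p$ we have
\[
\sum_L c(g_j(p,L))\geq2m_p-\frac{40}{3}j,
\]
where $L$ runs through the $2m_p$ oriented circles through $p$.
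\end{lemma}

\begin{proof}
We bound $1-c(g)$ for $g=g_j(p,L)$. If $g$ is an inner gap of $z$, then
$z\in C_j\cap C_{j+1}$ and $1-c(g)=\sigma_p(z)/s$. A point $z$ arises in
this way from at most one $L$.

Suppose that $g$ is an edge. Then $1-c(g)$ is at most the sum of
$\beta(z,f)/(2s)$ over the triangles $f$ adjacent to $g$, where $z$ is the
vertex of $f$ opposite to $g$. The endpoints of $g$ differ from $\pm p$, so
the other two sides of $f$ lie on circles that miss $p$. Exactly $j$ of the
circles that miss $p$ separate $f$ from $p$. Hence
\[
f=\{(\rho,\vartheta):\rho_j(\vartheta)<\rho<\rho_{j+1}(\vartheta),\
\vartheta\in U\},
\]
where $U$ is an interval with one end at $g$ and the other at $z$.

Consequently $z\in C_j\cap C_{j+1}$. The angle of $f$ at $z$ is a difference
of two of the $\psi_i$, so (\ref{sigmap}) gives
$\beta(z,f)\leq\sigma_p(z)$. A point $z$ arises in this way from at most two
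triangles, one on each side of its meridian. Each of them comes from a
single $L$.

Adding up and using Lemma \ref{levels}, we obtain
\[
\sum_L\big(1-c(g_j(p,L))\big)\leq\frac2s\sum_{z\in C_j\cap C_{j+1}}\sigma_p(z)
\leq\frac{4\pi j}{s}=\frac{40}{3}j.\qedhere
\]
\end{proof}

Next we sum over $j$ and $p$. The difficulty is that one gap may be used by
many vertices on the same circle. This will be offset by the negative costs
of the inner gaps of those vertices.

Call a vertex $p$ {\em regular} if $m_p\geq7$ and $\sigma(p)\geq\frac65s$.
For any vertex $z$ define
\[
\Lambda(z)=2(m_z-2)\sum_{L\ni z}\eps(\sigma(z,L))+\sum_f\eps(\beta(z,f)).
\]
The first sum is over the $m_z$ unoriented circles through $z$, and the
second is over the $2m_z$ faces with a corner at $z$.

\begin{lemma}\label{overlap}
With both sums taken over vertices in the projective plane,
\[
\frac{3}{20}\sum_{p\ \mathrm{regular}}(m_p-3)(m_p-6)\leq4X+\sum_z\Lambda(z).
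\]
\end{lemma}

\begin{proof}
For a regular vertex $p$ of multiplicity $m$, let
$J=J_p=\lfloor3m/20\rfloor$. Since $7\leq m<2n/3$, we have
\[
1\leq J<n-m,\qquad J\leq\frac{m-2}{5}.
\]
For an oriented circle $L$ through $p$, put
$Z(p,L)=\{g_1(p,L),\dots,g_J(p,L)\}$.

(I) We claim that
\begin{equation}\label{gain}
\sum_L\ \sum_{g\in Z(p,L)}c(g)\geq\frac{3}{20}(m-3)(m-6).
\end{equation}
By Lemma \ref{onelevel}, the left side is at least
$2mJ-\frac{20}{3}J(J+1)$. For $m=7$ this is $\frac23>\frac35$, as required.
In general this concave function of $J$ takes the value
$\frac{3}{20}m(m-\frac{20}{3})$ at both ends of the interval
$[\frac{3m}{20}-1,\frac{3m}{20}]$. For $m\geq8$ we have
$m(m-\frac{20}{3})\geq(m-3)(m-6)$, and (\ref{gain}) follows.

(II) Fix an oriented circle $L$, and write $Z(p)=Z(p,L)$ and
$c^+=\max\{c,0\}$. For regular vertices $p,q$ on $L$, say that $p$
{\em covers} $q$ if all the inner gaps of $q$ belong to $Z(p)$. Let $Z^*(p)$
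be obtained from $Z(p)$ by removing the sets $Z(q)$ for all $q$ covered by
$p$.

For each such $q$ we remove at most $J_q$ gaps, each of cost at most $1$. On
the other hand, each inner gap of $q$ has cost at most $-\frac15$, so their
total cost is at most $-J_q$. Different vertices have different inner gaps.
Therefore
\[
\sum_{g\in Z(p)}c(g)\leq\sum_{g\in Z^*(p)}c^+(g).
\]
The sets $Z^*(p)$ are pairwise disjoint. Indeed, let $g\in Z(p)\cap Z(q)$
with $p\neq q$. Going backwards from $g$ we reach one of the two vertices
first, say $q$. Then $q$ lies between $p$ and $g$, so $p$ covers $q$ and
$g\notin Z^*(p)$.

(III) Sum (\ref{gain}) over all regular vertices on the sphere. By (II), the
sum of the left sides is at most the sum of $c^+(g)$ over all gaps of all
oriented circles. Each circle has two orientations, so Construction
\ref{cost} bounds the latter sum by
\[
\sum_{k_f\geq4}k_f+\sum_z\Lambda(z),
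\]
where $f$ and $z$ range over the sphere. Passing to the projective plane
halves both sides of the resulting inequality. Since $k\leq4(k-3)$ for
$k\geq4$, the lemma follows.
\end{proof}

It remains to compare $\Lambda(z)$ with $\omega_z^2$. This is a computation
at a single vertex.

\begin{lemma}\label{local}
Every vertex $z$ satisfies $\Lambda(z)\leq5\omega_z^2$. If $m_z\geq7$ and
$z$ is not regular, then
\[
\Lambda(z)+\frac{3}{20}(m_z-3)(m_z-6)\leq5\omega_z^2.
\]
\end{lemma}

\begin{proof}
Write $m=m_z$, $\omega=\omega_z$ and $\sigma=\sigma(z)$. All but one of the
directions at $z$ lie in an arc of length $\sigma$. Doubling the angles and
projecting onto the midpoint of the doubled arc, we get
\begin{equation}\label{omega}
\omega\geq(m-1)\cos\sigma-1.
\end{equation}
We also need the estimate
\begin{equation}\label{epsbound}
\eps(t)\leq\frac54(2\cos t-1)^2\qquad(0\leq t\leq\pi/3).
\end{equation}
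It follows from the concavity of the cosine. For $t=y\pi/4$ with
$0\leq y\leq1$, we have $2\cos t-1\geq1-\frac35y$ and $1-t/s=1-\frac56y$.
For $t=\pi/3-y\pi/12$ with $0\leq y\leq1$, we have $2\cos t-1\geq\frac25y$
and $1-t/s=\frac{5y-2}{18}$. So it suffices that the quadratics
$\frac{9}{20}y^2-\frac23y+\frac14$ and $18y^2-25y+10$ be positive. Both have
negative discriminant.

{\em Case $m=2$.} Let $\alpha\leq\pi/2$ be the angle between the two
circles. Then $\Lambda(z)=2\eps(\alpha)$ and $\omega=2\cos\alpha$. If
$\Lambda(z)\neq0$, then $\alpha<s$, so $\omega>1$ and $\Lambda(z)\leq2$.

{\em Case $m=3$.} Let $\alpha_1\leq\alpha_2\leq\alpha_3$ be the angles
between consecutive directions. They add up to $\pi$, and they are also the
three numbers $\sigma(z,L)$. As $\alpha_3>s$, we get
\[
\Lambda(z)\leq4e,\qquad e=\eps(\alpha_1)+\eps(\alpha_2).
\]
If $\alpha_2\geq s$, then (\ref{omega}) and (\ref{epsbound}) give
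$e\leq\frac54\omega^2$.

Suppose that $\alpha_2<s$, and put $\gamma=\alpha_1+\alpha_2<2s$. Then
$e=2-\gamma/s$ and
\[
\omega=\big|1+2\cos\gamma\cdot e^{\sqrt{-1}(\alpha_2-\alpha_1)}\big|.
\]
If $\gamma\leq\pi/2$, then $\omega^2\geq1+4\cos^2\gamma$. This is at least
$2\geq e$ when $\gamma<s$, and at least $1\geq e$ when $\gamma\geq s$. If
$\gamma=\pi/2+x$ with $0<x<\pi/10$, then $\omega\geq1-2x>0$. Since $s<1$, we
find $e\leq\frac13-x\leq(1-2x)^2\leq\omega^2$. In all cases
$\Lambda(z)\leq5\omega^2$.

{\em Case $m\geq4$.} If $\sigma\geq s$, then $\Lambda(z)=0$, so let
$\sigma<s$. The numbers $\pi-\sigma(z,L)$ add up to $2\pi$, so at most two
circles $L$ have $\sigma(z,L)<s$. Hence $\Lambda(z)\leq(6m-8)\eps(\sigma)$.
By (\ref{omega}) we have $\omega\geq(m-2)(2\cos\sigma-1)>0$. Now
(\ref{epsbound}) gives
\[
\Lambda(z)\leq\frac{5(6m-8)}{4(m-2)^2}\,\omega^2.
\]
The coefficient is at most $5$ for $m\geq4$, and at most $\frac{17}{10}$ for
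$m\geq7$.

Finally, let $m\geq7$ and suppose that $z$ is not regular. Then
$\cos\sigma>\cos\frac{9\pi}{25}>\frac{5}{12}$. By (\ref{omega}),
$\omega>\frac{5m-17}{12}\geq\frac38(m-3)$. So
$\frac{3}{20}(m-3)(m-6)\leq\frac{16}{15}\omega^2$. Since
$\frac{17}{10}+\frac{16}{15}<5$, the proof is complete.
\end{proof}

\begin{theorem}\label{high}
Every admissible real arrangement satisfies
\[
\sum_{m_p\geq7}(m_p-3)(m_p-6)\leq\frac{80}{3}X+\frac{100}{3}D,
\]
and consequently
\begin{equation}\label{key}
n(n-1)\leq\frac83I+\frac{82}{3}X+\frac{100}{3}D.
\end{equation}
\end{theorem}

\begin{proof}
All the quantities involved are projectively invariant, so by Lemma
\ref{isotropic} we may assume isotropic position. Lemmas \ref{overlap} and
\ref{local}, together with Proposition \ref{squares}, give
\[
\frac{3}{20}\sum_{m_p\geq7}(m_p-3)(m_p-6)\leq4X+5\sum_z\omega_z^2=4X+5D.
\]
Inequality (\ref{key}) then follows from Lemma \ref{low}.
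\end{proof}

\section{The weak Dirac constant and related constants}

\begin{theorem}\label{main}
Every set of $n$ non-collinear points in the real projective plane contains
a point that lies on at least $\frac{67}{200}n=0.335\,n$ of the lines
spanned by the set.
\end{theorem}

\begin{proof}
Let $\cA$ be the dual arrangement, and suppose that $h<0.335\,n$. All
multiplicities are at most $h$, so $\cA$ is admissible. Put
$\delta=3h-3-n$. From $I\leq nh$, Proposition \ref{squares} and Proposition
\ref{faces}(a) we obtain
\[
0\leq D\leq\frac{n\delta}{3},\qquad X\leq h\delta,\qquad
0\leq\delta<\frac{n}{200}-3.
\]
Substitute these bounds into (\ref{key}) and divide by $n$. This gives
\[
n-1\leq\frac83h+\Big(\frac{82}{3}\cdot\frac hn+\frac{100}{9}\Big)\delta
\leq\frac83h+21\delta<0.894\,n+0.105\,n-63,
\]
which is impossible.
\end{proof}

The same inequality improves the leading constants of Langer and of de Zeeuw
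for real point sets.

\begin{corollary}\label{counts}
Let $P$ be a set of $n\geq3$ points in the real projective plane, with fewer
than $2n/3$ on any line. Then:
\begin{itemize}
\item[(a)] there are at least $\frac{91}{272}n^2$ incidences between $P$ and
its spanned lines;
\item[(b)] $P$ spans at least $\frac{109}{972}n^2$ lines.
\end{itemize}
\end{corollary}

\begin{proof}
The dual arrangement is admissible, and the two numbers in question are $I$
and $V$. For (a), substitute $I=n^2/3+n+D$ and $X\leq2D$ (Proposition
\ref{faces}(b)) into (\ref{key}). We get
$\frac{272}{3}D\geq\frac19n^2-\frac{11}{3}n$. Hence
$I\geq\big(\frac13+\frac{1}{816}\big)n^2=\frac{91}{272}n^2$.

For (b), eliminate $X$ and $D$ from (\ref{key}) by means of (\ref{euler})
and the definition of $D$. This gives
$\frac{109}{9}n^2\leq\frac{26}{3}I+82V$. Since $X\geq0$ we have $I\leq3V$,
so the right side is at most $108V$.
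\end{proof}

Art\'es, Gr\"unbaum and Llibre \cite{AGL} proved that a planar polynomial
vector field of degree $r$ with finitely many invariant lines has at most
$3r-1$ of them. For real lines we can lower the leading coefficient.

\begin{corollary}
Let $a,b\in\RR[x,y]$ be coprime and of degree at most $r$. Suppose that
$a\partial_x+b\partial_y$ has exactly $n<\infty$ real invariant lines. Then
$n\leq\frac{200}{67}(r+1)$.
\end{corollary}

\begin{proof}
Suppose first that the lines are concurrent or parallel. After an affine
change of coordinates their equations divide $xb-ya$, or they divide $a$.
The polynomial in question is non-zero because $n$ is finite, so
$n\leq r+1$.

Otherwise we apply Theorem \ref{main}, in its dual form, to the projective
closures of the lines. A point of the affine plane on two invariant lines is
a common zero of $a$ and $b$. Since $a$ and $b$ are coprime, a line contains
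at most $r$ such points. Allowing for the point at infinity, we get
$\frac{67}{200}n\leq h\leq r+1$.
\end{proof}

\begin{remark}
We have not tried to optimize the constants in Section 4. Better constants
there would not by themselves lead to Dirac's conjecture, because the term
$\frac83I$ in (\ref{key}) limits the method to $3/8$.

For the total number of incidences, $3/8$ is a true upper limit. Take the
vertices of a regular $k$-gon, together with the $k$ points at infinity on
its sides and diagonals. This set of $n=2k$ points satisfies the hypothesis
of Corollary \ref{counts} and has $\frac38n^2+O(n)$ incidences.
\end{remark}

This leaves the following problem, in addition to Dirac's conjecture.

\begin{question}
Does every admissible real arrangement of $n$ lines satisfy
$I\geq\big(\frac38-o(1)\big)n^2$?
\end{question}

\noindent By Lemma \ref{dichotomy} and (\ref{Xc2}), the answer is
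affirmative for the arrangements whose syzygy bundle is semistable.

\begin{thebibliography}{99}

\bibitem{abe} T.~Abe, {\em Roots of characteristic polynomials and
intersection points of line arrangements}, J. Singul. {\bf 8} (2014),
100--116.

\bibitem{AG} N.~Alon and E.~Gy\H ori, {\em The number of small semispaces of
a finite set of points in the plane}, J. Combin. Theory Ser. A {\bf 41}
(1986), 154--157.

\bibitem{AGL} J.~C.~Art\'es, B.~Gr\"unbaum and J.~Llibre, {\em On the number
of invariant straight lines for polynomial differential systems}, Pacific J.
Math. {\bf 184} (1998), 207--230.

\bibitem{barthe} F.~Barthe, {\em On a reverse form of the Brascamp--Lieb
inequality}, Invent. Math. {\bf 134} (1998), 335--361.

\bibitem{beck} J.~Beck, {\em On the lattice property of the plane and some
problems of Dirac, Motzkin and Erd\H os in combinatorial geometry},
Combinatorica {\bf 3} (1983), 281--297.

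\bibitem{dBP1} M.~de Borbon and D.~Panov, {\em A Miyaoka--Yau inequality for
hyperplane arrangements in $\mathbb{CP}^n$}, arXiv:2411.09573.

\bibitem{dBP2} M.~de Borbon and D.~Panov, {\em The Hirzebruch quadratic form
of a hyperplane arrangement and flat logarithmic connections}, preprint.

\bibitem{dirac} G.~A.~Dirac, {\em Collinearity properties of sets of points},
Quart. J. Math. Oxford (2) {\bf 2} (1951), 221--227.

\bibitem{dumitrescu} A.~Dumitrescu, {\em The Dirac--Goodman--Pollack
conjecture}, arXiv:2204.06101.

\bibitem{FV} D.~Faenzi and J.~Vall\`es, {\em Logarithmic bundles and line
arrangements, an approach via the standard construction}, J. London Math.
Soc. (2) {\bf 90} (2014), 675--694.

\bibitem{forster} J.~Forster, {\em A linear lower bound on the unbounded
error probabilistic communication complexity}, J. Comput. System Sci.
{\bf 65} (2002), 612--625.

\bibitem{han} Z.~Han, {\em A note on the weak Dirac conjecture}, Electron. J.
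Combin. {\bf 24} (2017), Paper 1.63.

\bibitem{HMNW} T.~Harima, J.~Migliore, U.~Nagel and J.~Watanabe, {\em The
weak and strong Lefschetz properties for Artinian $K$-algebras}, J. Algebra
{\bf 262} (2003), 99--126.

\bibitem{HL} D.~Huybrechts and M.~Lehn, {\em The geometry of moduli spaces of
sheaves}, second edition, Cambridge University Press, 2010.

\bibitem{langer} A.~Langer, {\em Logarithmic orbifold Euler numbers of
surfaces with applications}, Proc. London Math. Soc. (3) {\bf 86} (2003),
358--396.

\bibitem{LPS} B.~Lund, G.~Purdy and J.~Smith, {\em A pseudoline
counterexample to the strong Dirac conjecture}, Electron. J. Combin. {\bf 21}
(2014), Paper 2.31.

\bibitem{melchior} E.~Melchior, {\em \"Uber Vielseite der projektiven Ebene},
Deutsche Math. {\bf 5} (1941), 461--475.

\bibitem{panov} D.~Panov, {\em Real line arrangements with the Hirzebruch
property}, Geom. Topol. {\bf 22} (2018), 2697--2711.

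\bibitem{PW} M.~Payne and D.~Wood, {\em Progress on Dirac's conjecture},
Electron. J. Combin. {\bf 21} (2014), Paper 2.12.

\bibitem{PP} H.~H.~Pham and T.~C.~Phi, {\em A new progress on weak Dirac
conjecture}, arXiv:1607.08398.

\bibitem{shnurnikov} I.~N.~Shnurnikov, {\em A $t_k$ inequality for
arrangements of pseudolines}, Discrete Comput. Geom. {\bf 55} (2016),
284--295.

\bibitem{ST} E.~Szemer\'edi and W.~T.~Trotter, {\em Extremal problems in
discrete geometry}, Combinatorica {\bf 3} (1983), 381--392.

\bibitem{dZ} F.~de Zeeuw, {\em Spanned lines and Langer's inequality},
arXiv:1802.08015.

\end{thebibliography}

\end{document}
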